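\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\mub}{\bar{\mu}}
\newcommand{\muh}{\hat{\mu}}
\newcommand{\nub}{\bar{\nu}}
\newcommand{\Nb}{\bar{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniform in time convergence: a short proof]{A short proof of uniform in time convergence for the graphon particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayraktar and Wu proved a uniform-in-time law of large numbers for dissipative diffusions on graphs that converge in the cut metric. We give a short proof under the same hypotheses. The error in the drift is estimated only at finitely many deterministic points. There the cut norm applies directly, so the interaction is neither truncated nor expanded into products. The same points take care of the empirical measure. Every dynamical estimate comes from one pathwise comparison lemma, without It\^o's formula. This lemma also yields their theorems on exponential ergodicity, on rates of convergence and on the Euler scheme.
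\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns diffusions that interact through a large dense graph over an infinite time horizon. Let $I=[0,1]$ and let $G\colon I^2\to[0,1]$ be a graphon, that is, a symmetric measurable kernel. The graphon particle system is the family of $\R^d$-valued processes
\begin{equation}\label{eq:limit}
d\Xb_u(t)=\Big(f(\Xb_u(t))+\int_I\int_{\R^d}b(\Xb_u(t),y)\,G(u,v)\,\mub_{v,t}(dy)\,dv\Big)dt+\sigma\,dB_u(t),\quad u\in I,
\end{equation}
where $\mub_{v,t}$ is the law of $\Xb_v(t)$ and $\sigma$ is a constant $d\times d$ matrix. The initial states and the standard Brownian motions $B_u$ are all independent. The finite system starts from $X^n_i(0)=\Xb_{i/n}(0)$ and solves
\begin{equation}\label{eq:finite}
dX^n_i(t)=\Big(f(X^n_i(t))+\frac1n\sum_{j=1}^n\xi^n_{ij}\,b(X^n_i(t),X^n_j(t))\Big)dt+\sigma\,dB_{i/n}(t),\quad 1\le i\le n,
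\end{equation}
with weights $\xi^n_{ij}$ generated by a graphon $G_n$. Under a dissipativity assumption, Bayraktar and Wu \cite{BW} showed that \eqref{eq:finite} converges to \eqref{eq:limit} uniformly in $t\ge0$ when $G_n\to G$ in the cut metric. This is Theorem \ref{thm:main} below, and our goal is to simplify its proof.

The obstacle is that the cut norm tests $G_n-G$ against products $g(u)h(v)$, whereas $b(\Xb_u,\Xb_v)$ is not a product. In \cite{BW}, as in the finite horizon work \cite{BCW}, the function $b$ is therefore truncated and then approximated by polynomials. This leaves seven error terms \cite[Lemma 7.2]{BW}. The empirical measure is then treated by adapting the multiscale proof of Fournier and Guillin \cite{FG}. Other works separate the variables by a Fourier representation \cite{OR,BK}.

Later uniform-in-time results address different situations. In \cite{LP} the normalized degrees converge to a constant and the limit does not involve a graphon. In \cite{YLLW} the rows of the interaction matrix converge uniformly in the label. The general criterion of \cite{SS} takes a finite horizon estimate as its input. We know of no earlier proof of Theorem \ref{thm:main} other than the one in \cite{BW}.

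Our first observation is that the variables need not be separated. Let $R_i(x)$ be the error in the drift of particle $i$ when its position is frozen at a deterministic point $x$. In $R_i(x)$ the kernel $G_n-G$ acts on a bounded function of $v$ alone, so the cut norm applies at once. Moreover $R_i$ is Lipschitz. Hence, for any random position $Y$ and any finite set $S$,
\begin{equation}\label{eq:idea}
|R_i(Y)|\le\sum_{x\in S}|R_i(x)|+C\operatorname{dist}(Y,S).
\end{equation}
A moment bound provides one set $S$ that serves for all particles and all times. Rounding to the same set reduces the convergence of the empirical measure to the variance of an average of indicators.

The second observation is that one comparison estimate (Lemma \ref{lem:comp}) replaces the eight It\^o computations of \cite{BW} and the discrete moment recursion for the Euler scheme. The other four theorems of that paper then take a few lines each, and we include them. Our theorems are numbered as in the arXiv version of \cite{BW}. Each has the same hypotheses as its counterpart and a conclusion at least as strong. No lemma of \cite{BW} is used. The theorem of \cite{FG} is needed only for one explicit rate, in Theorem \ref{thm:rate}(b), and only in its published i.i.d.\ form.

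The tools themselves are classical. The overall plan, namely moment bounds, continuity in the label and synchronous coupling, is that of \cite{BW}. For the coupling see \cite{Sz}, and for its use under convexity see \cite{Ma}. Estimating a distance rather than its square is usual in coupling arguments such as \cite{LP}. Subtracting an Ornstein--Uhlenbeck process is a standard way to handle additive noise \cite{DZ}. Inequality \eqref{eq:idea} is the finite net step of the Arzel\`a--Ascoli theorem. In a graphon setting such a step appears in \cite[Lemma 3.3]{ACCS}, where it gives locally uniform convergence of coefficients. Discretizing the space to study empirical measures goes back at least to \cite{Du}; see also \cite{Bo}. The resampling in the appendix is in the spirit of Hoeffding's comparison of sampling with and without replacement \cite{Ho} and of Le Cam's Poissonization argument.

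\subsection{Organization}
Section \ref{sec:model} lists the assumptions. Sections \ref{sec:erg}--\ref{sec:euler} state the results, and Section \ref{sec:proofs} proves them. For Theorem \ref{thm:main} alone one needs Lemma \ref{lem:comp}, the first two proofs of Section \ref{sec:pf-erg}, and Section \ref{sec:pf-lln} up to the end of the proof of that theorem.

\subsection{Notation}
We write $\Law(Y)$ for the law of $Y$ and $\|Y\|_p=(\E|Y|^p)^{1/p}$. For an arbitrary family $(Y_a)$ and for an $n$-tuple $(Y_i)$ of random vectors we set, respectively,
\[
N_p(Y):=\sup_a\|Y_a\|_p,\qquad \Nb(Y):=\Big(\frac1n\sum_{i=1}^n\|Y_i\|_2^2\Big)^{1/2}.
\]
For an $n$-tuple,
\begin{equation}\label{eq:avg}
\Big\|\frac1n\sum_{j=1}^n|Y_j|\Big\|_2\le\Nb(Y)\le N_2(Y).
\end{equation}
The quadratic Wasserstein distance $W_2$ is a complete metric on the probability measures with finite second moment. Its square is jointly convex, also under integral mixtures \cite[Theorems 6.18 and 4.8]{Vi}. The image of a measure $\mu$ under a map $q$ is $q_\#\mu$. Constants $C$ depend only on $d,f,b,\sigma,G$, the initial laws and the constants in the hypotheses.

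\section{Model and assumptions}\label{sec:model}

The cut norm of a bounded measurable kernel $H$ on $I^2$ is
$\|H\|_\square:=\sup_{A,A'}|\int_{A\times A'}H|$, where $A,A'$ range over Borel subsets of $I$. If $|H|\le1$ and $g\colon I\to[-1,1]$ is measurable, then
\begin{equation}\label{eq:cut}
\int_I\Big|\int_IH(u,v)g(v)\,dv\Big|^2du\le\int_I\Big|\int_IH(u,v)g(v)\,dv\Big|\,du\le4\|H\|_\square .
\end{equation}
The second inequality is \cite[Lemma 8.11]{Lo}. To see it, write the middle term as $\iint H(u,v)s(u)g(v)\,du\,dv$ with $s=\pm1$, and expand $g=\int_0^1(\mathbf 1_{\{g>r\}}-\mathbf 1_{\{g<-r\}})\,dr$.

\medskip\noindent\textbf{Standing Assumptions.}
\begin{itemize}
\item The initial laws $\mub_{u,0}$ depend measurably on $u$, and $N_4(\Xb(0))<\infty$.
\item The function $f$ is $K_f$-Lipschitz, and $|b(x,y)-b(x',y')|\le K_b(|x-x'|+|y-y'|)$.
\item We have $(x-x')\cdot(f(x)-f(x'))\le-c_0|x-x'|^2$ for all $x,x'$, where $\kappa:=c_0-2K_b>0$.
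\item Each $G_n$ is a graphon. Either $\xi^n_{ij}=G_n(\frac in,\frac jn)$ for all $i,j$, or the $\xi^n_{ij}=\xi^n_{ji}$, $i\le j$, are Bernoulli variables with these means, independent of each other, of the initial states and of the Brownian motions.
\end{itemize}

As in \cite{BW}, we take well-posedness as known. For any initial laws as above, both systems have solutions that are unique pathwise and in law. Their fourth moments are bounded on bounded time intervals, uniformly in the label, and $\mub_{u,t}$ is measurable in $(u,t)$. This is the usual Picard iteration for Lipschitz coefficients and does not involve dissipativity; see \cite{Sz} and \cite[Proposition 2.1]{BCW}.

\section{Exponential ergodicity of the graphon particle system}\label{sec:erg}

\begin{Proposition}\label{prop:mom}
We have $\sup_{t\ge0}N_4(\Xb(t))<\infty$.
\end{Proposition}

Let $\kappa_1:=\sup_{u,t}\E|\Xb_u(t)|^2$. For a measurable family $\eta=(\eta_u)_{u\in I}$ of laws with bounded fourth moments, let $P_t\eta$ be the family of laws at time $t$ of \eqref{eq:limit} started from $\eta$. Put $\mub(t):=(\mub_{u,t})_{u\in I}$ and $\muh(t):=\int_I\mub_{u,t}\,du$. The same notation is used for $t=\infty$.

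\begin{Theorem}\label{thm:erg}
\leavevmode
\begin{enumerate}
\item[(a)] There is a unique family $\mub(\infty)$ of probability measures for which
\[
\sup_{u\in I}W_2(\mub_{u,t},\mub_{u,\infty})\le2\sqrt{\kappa_1}\,e^{-\kappa t},\qquad t\ge0.
\]
The same bound holds for $W_2(\muh(t),\muh(\infty))$.
\item[(b)] $P_t\mub(\infty)=\mub(\infty)$ for all $t\ge0$.
\item[(c)] For all $u,u'\in I$ and $t\in[0,\infty]$,
\[
W_2(\mub_{u,t},\mub_{u',t})\le\max\Big\{W_2(\mub_{u,0},\mub_{u',0}),\ C\int_I|G(u,v)-G(u',v)|\,dv\Big\}.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
The bound in \cite{BW} is $2\sqrt{\kappa_1(c_0-K_b)/\kappa}\,e^{-\kappa t/2}$. The exponent $\kappa$ in (a) is optimal. Indeed, for $d=1$, $G\equiv1$, $f(x)=-c_0x$, $b(x,y)=K_b(x+y)$ and $\Xb_u(0)=1$, the mean at time $t$ is $e^{-\kappa t}$.
\end{Remark}

Part (c) will be combined with one of two regularity conditions.

\begin{Condition}\label{cond:cont}
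The set $I$ is a finite union of intervals, on each of which $u\mapsto\mub_{u,0}$ is $W_2$-continuous. For every $u\in I$, the kernel $G$ is continuous at $(u,v)$ for almost every $v$.
\end{Condition}

\begin{Condition}\label{cond:lip}
The set $I$ is a finite union of intervals $I_k$ such that $u\mapsto\mub_{u,0}$ is $W_2$-Lipschitz on each $I_k$ and $G$ is Lipschitz on each $I_k\times I_l$.
\end{Condition}

\section{Exponential ergodicity of the finite particle system}\label{sec:erg-n}

For a symmetric matrix $z\in[0,1]^{n\times n}$, let $X^{n,z}$ solve \eqref{eq:finite} with $z$ in place of $\xi^n$. Denote its law at time $t$ by $\theta^{n,z}(t)$ and its semigroup, acting on laws, by $P^{n,z}_t$. Then $\theta^{n,\xi^n}(t)$ is the conditional law of $X^n(t)$ given $\xi^n$, and $\theta^n(t):=\E\,\theta^{n,\xi^n}(t)$ is the law of $X^n(t)$.

\begin{Proposition}\label{prop:mom-n}
We have $\kappa_2:=\sup_{n,z,i,t}\E|X^{n,z}_i(t)|^2<\infty$. In particular $N_2(X^n(t))\le\sqrt{\kappa_2}$ for all $n$ and $t$.
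\end{Proposition}

\begin{Theorem}\label{thm:erg-n}
\leavevmode
\begin{enumerate}
\item[(a)] For every $n$ and $z$ there is a unique law $\theta^{n,z}(\infty)$ for which
\[
n^{-1/2}\,W_2(\theta^{n,z}(t),\theta^{n,z}(\infty))\le2\sqrt{\kappa_2}\,e^{-\kappa t},\qquad t\ge0.
\]
The same bound holds for $\theta^n(t)$ and $\theta^n(\infty):=\E\,\theta^{n,\xi^n}(\infty)$.
\item[(b)] $P^{n,z}_t\theta^{n,z}(\infty)=\theta^{n,z}(\infty)$ for all $t\ge0$.
\end{enumerate}
\end{Theorem}

\section{Uniform-in-time convergence}\label{sec:lln}

For $u\in I$ write $u_n:=\lceil nu\rceil/n$. Let $\nu^n(t):=\frac1n\sum_i\delta_{X^n_i(t)}$ and $\mu^n(t):=\E\,\nu^n(t)$.

\begin{Condition}\label{cond:cut}
We have $G_n(u,v)=G_n(u_n,v_n)$ for all $u,v\in I$, and $\|G_n-G\|_\square\to0$.
\end{Condition}

The following is the main theorem.

\begin{Theorem}\label{thm:main}
Under Conditions \ref{cond:cont} and \ref{cond:cut}, as $n\to\infty$,
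\begin{enumerate}
\item[(a)] $\displaystyle\sup_{t\ge0}\frac1n\sum_{i=1}^n\E|X^n_i(t)-\Xb_{i/n}(t)|^2\to0$;
\item[(b)] $\displaystyle\sup_{t\ge0}W_2(\mu^n(t),\muh(t))\to0$ and $\displaystyle\sup_{t\ge0}\E\,W_2(\nu^n(t),\muh(t))\to0$.
\end{enumerate}
\end{Theorem}

Together with Theorem \ref{thm:erg}(a), this gives $\E\,W_2(\nu^n(t),\muh(\infty))\to0$ as $n$ and $t$ tend to infinity in any manner. Explicit rates are available when the weights are sampled from $G$ itself.

\begin{Condition}\label{cond:sample}
We have $G_n(\frac in,\frac jn)=G(\frac in,\frac jn)$ for $1\le i,j\le n$.
\end{Condition}

Let $a(n):=n^{-1/d}+n^{-3/14}$. In \cite{BW} the second term is $n^{-1/12}$.

\begin{Theorem}\label{thm:rate}
Under Conditions \ref{cond:lip} and \ref{cond:sample}, for all $n\ge1$ and $t\ge0$,
\begin{enumerate}
\item[(a)] $\max_i\E|X^n_i(t)-\Xb_{i/n}(t)|^2\le C/n$;
\item[(b)] $W_2(\mu^n(t),\muh(t))\le C/\sqrt n$ and $\E\,W_2(\nu^n(t),\muh(t))\le Ca(n)$;
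\item[(c)] for any distinct indices $i_1,\dots,i_k$,
\[
W_2\big(\Law(X^n_{i_1}(t),\dots,X^n_{i_k}(t)),\ \mub_{i_1/n,t}\otimes\dots\otimes\mub_{i_k/n,t}\big)\le C\sqrt{k/n}.
\]
\end{enumerate}
\end{Theorem}

\section{Euler discretization}\label{sec:euler}

For $h>0$ put $t_h:=h\lfloor t/h\rfloor$. The Euler scheme starts from $X^{n,h}(0)=X^n(0)$ and solves
\[
dX^{n,h}_i(t)=\Big(f(X^{n,h}_i(t_h))+\frac1n\sum_{j=1}^n\xi^n_{ij}\,b(X^{n,h}_i(t_h),X^{n,h}_j(t_h))\Big)dt+\sigma\,dB_{i/n}(t).
\]

\begin{Theorem}\label{thm:euler}
There is $h_0>0$ such that $\E|X^{n,h}_i(t)-X^n_i(t)|^2\le Ch$ for all $h\in(0,h_0)$, $n\ge1$, $i\le n$ and $t\ge0$.
\end{Theorem}

Thus, in the setting of Theorem \ref{thm:rate}, the expected $W_2$ distance between the empirical measure of $X^{n,h}(t)$ and $\muh(\infty)$ is at most $C(a(n)+\sqrt h+e^{-\kappa t})$ for $h<h_0$.

\section{Proofs}\label{sec:proofs}

For a measure $m$ on $\R^d$ with mass at most one and finite first moment, put
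\[
b(x,m):=\int b(x,y)\,m(dy),\qquad F(x,m):=f(x)+b(x,m).
\]
The drifts in \eqref{eq:limit} and \eqref{eq:finite} are $F(\cdot,m_{u,t})$ and $F(\cdot,m^n_{i,t})$, where
\[
m_{u,t}:=\int_IG(u,v)\,\mub_{v,t}\,dv,\qquad m^n_{i,t}:=\frac1n\sum_{j=1}^n\xi^n_{ij}\,\delta_{X^n_j(t)}.
\]
Let $\lambda:=c_0-K_b$. For every such $m$, and for probability measures $\mu,\mu'$ with finite second moments, the standing assumptions give
\begin{gather}
(x-x')\cdot(F(x,m)-F(x',m))\le-\lambda|x-x'|^2,\label{eq:diss}\\
|b(x,\mu)-b(x,\mu')|\le K_bW_2(\mu,\mu').\label{eq:lipW}
\end{gather}

\begin{Lemma}\label{lem:comp}
Let $N$ be $N_2$, $N_4$ or $\Nb$. Consider a family of pairs of processes
\[
dX_a(t)=F(X_a(t),m_{a,t})\,dt+\sigma\,dB_a(t),\qquad dY_a(t)=\beta_a(t)\,dt+\sigma\,dB_a(t),
\]
where the measures $m_{a,t}$ have mass at most one and may be random. Define the defect
\[
D_a(t):=F(Y_a(t),m_{a,t})-\beta_a(t).
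\]
Suppose that on $[0,T]$ the function $\alpha(t):=N(X(t)-Y(t))$ is bounded and $N(D(t))\le K_b\,\alpha(t)+\eps$ for a constant $\eps\ge0$. Then
\[
\alpha(t)\le e^{-\kappa t}\alpha(0)+(1-e^{-\kappa t})\,\frac{\eps}{\kappa},\qquad t\in[0,T].
\]
\end{Lemma}

\begin{proof}
The noise cancels in $Z_a:=X_a-Y_a$. So $Z_a$ is absolutely continuous, with derivative $F(X_a,m_{a,t})-F(Y_a,m_{a,t})+D_a$. By \eqref{eq:diss},
\[
|Z_a|'\le-\lambda|Z_a|+|D_a|\quad\text{for almost every }t.
\]
This includes the zeros of $|Z_a|$, where its derivative vanishes whenever it exists. Integrating and applying Minkowski's inequality, we get
\[
\alpha(t)\le w(t):=e^{-\lambda t}\alpha(0)+\int_0^te^{-\lambda(t-s)}\big(K_b\,\alpha(s)+\eps\big)\,ds.
\]
Here $\alpha$ is measurable, being lower semicontinuous by Fatou's lemma. Now $w'=-\lambda w+K_b\alpha+\eps\le-\kappa w+\eps$ almost everywhere, and the claim follows.
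\end{proof}

In every application below, $\alpha$ is bounded on bounded intervals by the finite horizon moment bounds.

\subsection{Proofs for Sections \ref{sec:erg} and \ref{sec:erg-n}}\label{sec:pf-erg}

\begin{proof}[Proof of Propositions \ref{prop:mom} and \ref{prop:mom-n}]
Take $N=N_4$ and $X=\Xb$. Let $dY_u=-Y_u\,dt+\sigma\,dB_u$ with $Y_u(0)=0$. Each $Y_u(t)$ is centered Gaussian with covariance at most $\sigma\sigma^\top/2$, so $N_4(Y(t))\le C$. The defect satisfies
\[
|D_u(t)|\le C(1+|Y_u(t)|)+K_b\int|y|\,m_{u,t}(dy),
\]
and the integral is at most $N_4(X(t))\le\alpha(t)+C$. Lemma \ref{lem:comp} gives $\alpha(t)\le C$, hence $N_4(X(t))\le C$, for all $t$.

For $X=X^{n,z}$ the corresponding integral is at most $\frac1n\sum_j|X_j(t)|$. Its $L^4$ norm is again at most $N_4(X(t))$, so the same bound holds, uniformly in $n$ and $z$.
\end{proof}

In particular,
\begin{equation}\label{eq:growth}
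|b(x,\mub_{v,t})|\le\|b(x,\Xb_v(t))\|_2\le C(1+|x|)\qquad\text{for all }x,v,t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:erg}(c)]
Let $X$ and $Y$ have drifts $F(\cdot,m_{u,t})$ and $F(\cdot,m_{u',t})$ and a common Brownian motion. Start them from an optimal coupling of $\mub_{u,0}$ and $\mub_{u',0}$, independent of the noise. By uniqueness, their laws at time $t$ are $\mub_{u,t}$ and $\mub_{u',t}$. The defect is
\[
\int_I\big(G(u,v)-G(u',v)\big)\,b(Y(t),\mub_{v,t})\,dv.
\]
By \eqref{eq:growth} and Proposition \ref{prop:mom}, its $L^2$ norm is at most $\eps:=C\int_I|G(u,v)-G(u',v)|\,dv$. Lemma \ref{lem:comp} gives $\alpha(t)\le\max\{\alpha(0),\eps/\kappa\}$, which is the claim for $t<\infty$. The case $t=\infty$ follows from part (a), proved next.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}(a),(b) and Theorem \ref{thm:erg-n}]
Put $\Delta(\eta,\eta'):=\sup_uW_2(\eta_u,\eta'_u)$. Let $X$ and $Y$ solve \eqref{eq:limit} from $\eta$ and $\eta'$, with the same noise and with optimally coupled initial states for each $u$. By \eqref{eq:lipW}, every defect is at most $K_b\Delta(P_t\eta,P_t\eta')\le K_bN_2(X(t)-Y(t))$. Lemma \ref{lem:comp} with $\eps=0$ gives
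\begin{equation}\label{eq:contr}
\Delta(P_t\eta,P_t\eta')\le e^{-\kappa t}\Delta(\eta,\eta').
\end{equation}
Since $\mub(t+s)=P_t\mub(s)$, we obtain
\[
\Delta(\mub(t+s),\mub(t))\le e^{-\kappa t}\Delta(\mub(s),\mub(0))\le2\sqrt{\kappa_1}\,e^{-\kappa t}.
\]
By completeness $\mub(t)$ has a limit $\mub(\infty)$. It is measurable in $u$ as a pointwise limit, and has bounded fourth moments by Fatou's lemma. Letting $s\to\infty$ gives (a); the bound for $\muh$ follows by convexity. By \eqref{eq:contr} the map $P_t$ is continuous, so $P_t\mub(\infty)=\lim_s\mub(t+s)=\mub(\infty)$.

For two solutions of the finite system with weights $z$ and the same noise, each defect is at most $\frac{K_b}n\sum_j|X_j-Y_j|$. By \eqref{eq:avg} and Lemma \ref{lem:comp} with $N=\Nb$, inequality \eqref{eq:contr} holds for $P^{n,z}_t$ and $\Delta=n^{-1/2}W_2$. The argument above now applies with $\kappa_2$ in place of $\kappa_1$. Finally, $\xi^n$ takes finitely many values, and convexity gives the bound for $\theta^n$.
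\end{proof}

\subsection{Proofs for Section \ref{sec:lln}}\label{sec:pf-lln}

Write $Y_i:=\Xb_{i/n}$, $\nub^n(t):=\frac1n\sum_i\delta_{Y_i(t)}$ and $\mub^n(t):=\E\,\nub^n(t)=\int_I\mub_{u_n,t}\,du$. The cost of rounding the labels is measured by
\[
\rho_n(u):=W_2(\mub_{u_n,0},\mub_{u,0})+\int_I|G(u_n,v)-G(u,v)|\,dv,\qquad\omega_n:=\|\rho_n\|_{L^2(I)}.
\]
Note that $\rho_n\le C$. Convexity and Theorem \ref{thm:erg}(c) give
\begin{equation}\label{eq:labels}
W_2^2(\mub^n(t),\muh(t))\le\int_IW_2^2(\mub_{u_n,t},\mub_{u,t})\,du\le C\omega_n^2.
\end{equation}

The error in the drift at a point $x\in\R^d$ is
\[
R_i(t,x):=\frac1n\sum_{j=1}^n\xi^n_{ij}\,b(x,Y_j(t))-b(x,m_{i/n,t}).
\]
It is $2K_b$-Lipschitz in $x$. For the pair $(X^n,Y)$ the defect satisfies
\[
|D_i(t)|\le\frac{K_b}n\sum_{j=1}^n|X^n_j(t)-Y_j(t)|+|R_i(t,Y_i(t))|.
\]
Since $X^n(0)=Y(0)$, Lemma \ref{lem:comp} and \eqref{eq:avg} give, for $N=\Nb$ and for $N=N_2$,
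\begin{equation}\label{eq:reduce}
\sup_{t\ge0}N(X^n(t)-Y(t))\le\frac1\kappa\,\sup_{t\ge0}N\big((R_i(t,Y_i(t)))_{i\le n}\big).
\end{equation}

Now let $x$ be deterministic. The $n$ summands in $R_i(t,x)$ are then independent. By \eqref{eq:growth}, their average lies within $C(1+|x|)/\sqrt n$ of its mean in $L^2$. That mean is
\[
\int_IG_n(\tfrac in,v_n)\,b(x,\mub_{v_n,t})\,dv.
\]
Replacing $\mub_{v_n,t}$ by $\mub_{v,t}$ changes it by at most $C\omega_n$, by \eqref{eq:lipW} and \eqref{eq:labels}. Hence
\begin{equation}\label{eq:frozen}
\|R_i(t,x)\|_2\le\frac{C(1+|x|)}{\sqrt n}+C\omega_n+\Big|\int_I\big(G_n(\tfrac in,v_n)-G(\tfrac in,v)\big)\,b(x,\mub_{v,t})\,dv\Big|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Condition \ref{cond:cont} and bounded convergence, $\rho_n(u)\to0$ unless $u$ is an endpoint of one of the intervals. So $\omega_n\to0$, and therefore
\[
\eps_n:=n^{-1/2}+\omega_n+\|G_n-G\|_\square^{1/2}\to0.
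\]
If $u_n=i/n$, then $G_n(\frac in,v_n)=G_n(u,v)$. By \eqref{eq:growth}, the last term of \eqref{eq:frozen} is then at most
\[
\Big|\int_I(G_n-G)(u,v)\,b(x,\mub_{v,t})\,dv\Big|+C(1+|x|)\,\rho_n(u).
\]
Take the $L^2(du)$ norm, and apply \eqref{eq:cut} to each coordinate of $v\mapsto b(x,\mub_{v,t})$, rescaled by the bound \eqref{eq:growth}. This gives
\begin{equation}\label{eq:point}
\sup_{t\ge0}\Nb(R(t,x))\le C(1+|x|)\,\eps_n.
\end{equation}

Fix $\delta>0$. Choose a finite set $S\ni0$ such that every point of the ball $\{|y|\le1/\delta\}$ is within $\delta$ of $S$. Let $q(y)$ be the point of $S$ nearest to $y$, with ties broken in a fixed order. Inside the ball $|y-q(y)|\le\delta$, and outside it $|y-q(y)|\le|y|\le\delta|y|^2$. So by Proposition \ref{prop:mom},
\begin{equation}\label{eq:net}
\|Y_i(t)-q(Y_i(t))\|_2\le C\delta\qquad\text{for all }n,i,t,
\end{equation}
with $C$ independent of $\delta$. The Lipschitz property of $R_i$ gives
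\[
|R_i(t,Y_i(t))|\le\sum_{x\in S}|R_i(t,x)|+2K_b\,|Y_i(t)-q(Y_i(t))|.
\]
Insert this in \eqref{eq:reduce} and use \eqref{eq:point} and \eqref{eq:net}. We obtain
\[
\sup_{t\ge0}\Nb(X^n(t)-Y(t))\le C\eps_n\sum_{x\in S}(1+|x|)+C\delta.
\]
Let $n\to\infty$ and then $\delta\to0$.

(b) Keep $S$ and $q$, and omit $t$ from the notation. For $x\in S$, the mass $q_\#\nub^n\{x\}$ is an average of $n$ independent indicators, and its mean is $q_\#\mub^n\{x\}$. Coupling the two measures so that their common mass stays in place, we get
\[
\E\,W_2^2(q_\#\nub^n,q_\#\mub^n)\le(\operatorname{diam}S)^2\sum_{x\in S}\E\big|q_\#\nub^n\{x\}-q_\#\mub^n\{x\}\big|\le\frac{(\operatorname{diam}S)^2\,|S|}{\sqrt n}.
\]
Apply the triangle inequality along $\nu^n,\ \nub^n,\ q_\#\nub^n,\ q_\#\mub^n,\ \mub^n,\ \muh$. The second and fourth steps are bounded by \eqref{eq:net} and the last by \eqref{eq:labels}. Thus
\[
\big\|W_2(\nu^n,\muh)\big\|_2\le\Nb(X^n-Y)+C\delta+(\operatorname{diam}S)\,|S|^{1/2}n^{-1/4}+C\omega_n.
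\]
Take the supremum over $t$, let $n\to\infty$ using (a), and then let $\delta\to0$. This shows that $\sup_t\E\,W_2^2(\nu^n(t),\muh(t))\to0$. Both claims follow, since $W_2^2(\mu^n,\muh)\le\E\,W_2^2(\nu^n,\muh)$ by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
(a) Outside a set of $v$ of measure at most $C/n$, the points $v$ and $v_n$ lie in a common interval $I_k$. Hence $\omega_n\le C/\sqrt n$ and $\int_I|G(\frac in,v_n)-G(\frac in,v)|\,dv\le C/n$. By Condition \ref{cond:sample}, \eqref{eq:growth} and \eqref{eq:frozen},
\[
\|R_i(t,x)\|_2\le C(1+|x|)/\sqrt n.
\]
The same bound holds for $R_i(t,x)-\frac1n\xi^n_{ii}\,b(x,Y_i(t))$. This random function of $x$ is independent of $Y_i(t)$, so its value at $x=Y_i(t)$ has $L^2$ norm at most $C/\sqrt n$. At that point the removed term has norm at most $C/n$. Now use \eqref{eq:reduce} with $N=N_2$.

(b) Pairing $X^n_i$ with $Y_i$ and using (a), we see that $W_2(\mu^n(t),\mub^n(t))$ and $\E\,W_2(\nu^n(t),\nub^n(t))$ are at most $C/\sqrt n$. By \eqref{eq:labels}, so is $W_2(\mub^n(t),\muh(t))$. Finally, $\E\,W_2(\nub^n(t),\mub^n(t))\le Ca(n)$ by Lemma \ref{lem:resample}, \eqref{eq:FG} and Proposition \ref{prop:mom}.

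(c) The $Y_i(t)$ are independent with laws $\mub_{i/n,t}$. Use the same pairing and sum (a) over $i_1,\dots,i_k$.
\end{proof}

\subsection{Proofs for Section \ref{sec:euler}}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Let $h\le1$, $X=X^n$, $Y=X^{n,h}$ and $M:=\sup_{t\le T}N_2(X(t)-Y(t))$. Then $M<\infty$, because the scheme makes finitely many steps before $T$. For $t\le T$, Proposition \ref{prop:mom-n} gives $N_2(Y(t_h))\le C+M$. By linear growth of the drift,
\[
N_2(Y(t)-Y(t_h))\le C(\sqrt h+hM).
\]
By the Lipschitz assumptions and \eqref{eq:avg}, the defect satisfies
\[
N_2(D(t))\le K_b\,N_2(X(t)-Y(t))+(K_f+2K_b)\,N_2(Y(t)-Y(t_h)).
\]
Lemma \ref{lem:comp} yields $M\le C_0(\sqrt h+hM)$, with $C_0\ge1$ independent of $n$, $h$ and $T$. For $h<h_0:=1/(2C_0)$ this gives $M\le2C_0\sqrt h$. Since $T$ is arbitrary, the theorem follows.
\end{proof}

\appendix

\section{A Wasserstein comparison}

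This appendix is used only for the second bound in Theorem \ref{thm:rate}(b). Let $\mu$ be a law on $\R^d$, and let $\nu^*$ be the empirical measure of $n$ i.i.d.\ samples from $\mu$. Theorem 1 of \cite{FG}, with transport exponent $2$ and moment exponent $7/2$, states that
\[
\E\,W_2^2(\nu^*,\mu)\le C_d\Big(\int|x|^{7/2}\,\mu(dx)\Big)^{4/7}\big(r_d(n)+n^{-3/7}\big).
\]
Here $C_d$ depends only on $d$, and $r_d(n)$ equals $n^{-1/2}$ for $d<4$, $n^{-1/2}\log(1+n)$ for $d=4$, and $n^{-2/d}$ for $d>4$. After enlarging $C_d$, we get in every dimension
\begin{equation}\label{eq:FG}
\E\,W_2^2(\nu^*,\mu)\le C_d\Big(\int|x|^4\,\mu(dx)\Big)^{1/2}a(n)^2.
\end{equation}
The next lemma transfers any such bound to independent samples with different laws.

\begin{Lemma}\label{lem:resample}
Let $Y_1,\dots,Y_n$ be independent and square integrable. Put $\nu:=\frac1n\sum_i\delta_{Y_i}$ and $\mu:=\E\,\nu$, and let $\nu^*$ be as above. Then
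\[
\E\,W_2^2(\nu,\mu)\le7\,\E\,W_2^2(\nu^*,\mu).
\]
\end{Lemma}

\begin{proof}
Draw i.i.d.\ uniform labels $J_1,\dots,J_n\in\{1,\dots,n\}$, independently of $Y$. Set $Z_k:=Y_{J_k}$ if the label $J_k$ has not occurred earlier. Otherwise let $Z_k$ be a fresh sample from the law attached to that label. Given the labels, the $Z_k$ are independent and each has the law attached to its label. So the $Z_k$ are i.i.d.\ with law $\mu$, and we may take $\nu^*=\frac1n\sum_k\delta_{Z_k}$.

A given label is missed with probability $r:=(1-1/n)^n\le e^{-1}$. It is drawn once on average, so its expected number of repeats is $1-(1-r)=r$. Therefore
\[
\tilde\nu:=\E[\nu^*\mid Y]=(1-r)\,\nu+r\,\mu.
\]
Convexity gives $W_2(\nu,\tilde\nu)\le\sqrt r\,W_2(\nu,\mu)$ and $\E\,W_2^2(\tilde\nu,\mu)\le\E\,W_2^2(\nu^*,\mu)$. By the first bound and the triangle inequality, $(1-\sqrt r)\,W_2(\nu,\mu)\le W_2(\tilde\nu,\mu)$. It remains to note that $(1-e^{-1/2})^{-2}<7$.
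\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCS} H. Amini, Z. Cao, P. Cardaliaguet and A. Sulem, \emph{Graphon mean-field limits for heterogeneous particle systems with state-dependent interactions}, arXiv:2612.42079.

\bibitem{BCW} E. Bayraktar, S. Chakraborty and R. Wu, \emph{Graphon mean field systems}, Ann. Appl. Probab. \textbf{33} (2023), 3587--3619.

\bibitem{BK} E. Bayraktar and D. Kim, \emph{Concentration of measure for graphon particle system}, arXiv:2205.04951.

\bibitem{BW} E. Bayraktar and R. Wu, \emph{Stationarity and uniform in time convergence for the graphon particle system}, Stochastic Process. Appl. \textbf{150} (2022); arXiv:2008.10173.

\bibitem{Bo} E. Boissard, \emph{Simple bounds for the convergence of empirical and occupation measures in 1-Wasserstein distance}, arXiv:1103.3188.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.

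\bibitem{Du} R. M. Dudley, \emph{The speed of mean Glivenko--Cantelli convergence}, Ann. Math. Statist. \textbf{40} (1969), 40--50.

\bibitem{FG} N. Fournier and A. Guillin, \emph{On the rate of convergence in Wasserstein distance of the empirical measure}, Probab. Theory Related Fields \textbf{162} (2015), 707--738.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{LP} P. Le Bris and C. Poquet, \emph{A note on uniform in time mean-field limit in graphs}, arXiv:2211.11519.

\bibitem{Lo} L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{Ma} F. Malrieu, \emph{Logarithmic Sobolev inequalities for some nonlinear PDE's}, Stochastic Process. Appl. \textbf{95} (2001), 109--132.

\bibitem{OR} R. I. Oliveira and G. H. Reis, \emph{Interacting diffusions on random graphs with diverging average degrees: hydrodynamics and large deviations}, J. Stat. Phys. \textbf{176} (2019), 1057--1087.

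\bibitem{SS} K. Schuh and I. Souttar, \emph{Conditions for uniform in time convergence: applications to averaging, numerical discretisations and mean-field systems}, arXiv:2412.05239.

\bibitem{Sz} A.-S. Sznitman, \emph{Topics in propagation of chaos}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{YLLW} H. Yang, X. Liu, Y. Lv and W. Wang, \emph{Mean-field limit and long time stability of stochastic Stein interacting particle systems on digraph measures}, arXiv:2612.08490.

\end{thebibliography}

\end{document}
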